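\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\title{On the classification of polynomial evolution equations with Hirota solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find all phase factors of Hirota two-soliton solutions of polynomial evolution equations with nonlinear dispersion law. The order is arbitrary and no bilinear form is assumed. For homogeneous equations of order $n=6m+2k+3$, $k\in\{0,1,2\}$, there are exactly $(k+1)2^m$ phase factors, so the list of Il'in, Noshchenko and Perezhogin is incomplete for every odd $n\ge11$. Only the Korteweg--de Vries and Sawada--Kotera factors allow three solitons. We also find the exact number of solitons that forces a homogeneous equation into one of these two hierarchies. It is three for $7\le n\le17$ and grows like $\sqrt n$.
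\end{abstract}

\section{Introduction}

A collision of two solitons preserves their shapes and shifts their positions. The shift is recorded by a function of the two wave numbers, the phase factor. For the Korteweg--de Vries (KdV) equation $u_t+12uu_x+u_{xxx}=0$, Hirota's two-soliton solution \cite{Hirota} is
\[
u=\partial_x^2\log(1+e_1+e_2+\alpha_{12}e_1e_2),\qquad
\alpha_{12}=\Big(\frac{p_1-p_2}{p_1+p_2}\Big)^2,
\]
where $e_i$ is a multiple of $\exp(p_ix-p_i^3t)$.

We ask which phase factors can occur for an equation
\begin{equation}\label{eq}
u_t+F[u]=0,\qquad F=\omega(\partial_x)u+F_2+F_3+\dots
\end{equation}
Here $F$ is any polynomial in $u_j=\partial_x^ju$, $j\ge0$, with constant complex coefficients, $F_d$ is its part of degree $d$, and the dispersion law $\omega$ has degree $n\ge2$. We give $u_j$ the weight $j+2$. The weight of a polynomial is the largest weight of its monomials. As in \cite{INP}, we write $E_2^n$ for an equation in which $\omega(p)=p^n$ and all monomials have weight $n+2$.

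We say that \eqref{eq} \emph{has $N$-soliton solutions} if, for all $(p_1,\dots,p_N)$ outside a proper algebraic set, there are constants $\alpha_I$ with $\alpha_\emptyset=\alpha_{\{i\}}=1$ such that
\begin{equation}\label{tau}
u=\partial_x^2\log\tau,\qquad
\tau=\sum_{I\subseteq\{1,\dots,N\}}\alpha_I\prod_{i\in I}e_i,\qquad
e_i=\varepsilon_ie^{p_ix-\omega(p_i)t},
\end{equation}
solves \eqref{eq} for all $\varepsilon_i$. The frequencies $\omega(p_i)$ are forced by the linear part of the equation. A constant factor in front of $\partial_x^2$ can be absorbed in $u$.

Il'in, Noshchenko and Perezhogin \cite{INP} studied the equations $E_2^n$ by direct computation. They listed four types with two solitons, called Lax, Sawada--Kotera (SK), ``new'' and ``tail''. They also reported that the phase factor determines the equation of a given order, and that the last two types have no three-soliton solutions.

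Our goal is a classification with proofs in all orders, for the whole class \eqref{eq}. Theorem~\ref{t1} gives all phase factors. There are exponentially many in $n$, and the first one missing from \cite{INP} has order 11. Theorem~\ref{t2} shows which of them allow three solitons. Theorem~\ref{t3} shows how many solitons are needed to determine the equation itself.

\section{Two-soliton solutions for $E_2^n$ and for general dispersion}

Since the $\varepsilon_i$ are free, we treat the $e_i$ as independent variables. We call $\tau$ a solution if $u=\partial_x^2\log\tau$ satisfies \eqref{eq} identically in them. The expression $u_t+F[u]$ is a polynomial in $e_i,p_i,\alpha_I$ divided by a power of $\tau$. Multiplying $\tau$ by a monomial in the $e_i$ does not change $u$.

Let $Q_d(p_1,\dots,p_d)$ be the coefficient of $b_1\cdots b_d$ in $F_d$ after the substitution $u_j=\sum_{i\le d}b_ip_i^j$. It is a symmetric polynomial. For two solitons we write $p,q,\alpha$ for $p_1,p_2,\alpha_{12}$, and we put
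\[
r=-p-q,\qquad y=p^2+pq+q^2,\qquad z=pq(p+q),\qquad f^*(p,q)=f(p,-q).
\]

\paragraph{The denominator.}
Suppose that \eqref{eq} has two-soliton solutions. Then $1+e_1$ is a solution, and so is $1+e_1^{-1}$. The term linear in $e_1^{-1}$ gives $\omega(-p)=-\omega(p)$. Thus $\omega$ is odd and $n\ge3$. Hence
\[
G(p,q):=\omega(p+q)-\omega(p)-\omega(q)=z\,C(p,q)
\]
with a polynomial $C$ of degree $n-3$.

Let $W$ be the group of order 12 generated by the permutations of $(p,q,r)$ and by $(p,q)\mapsto(-p,-q)$. It is generated by reflections in real lines, and its invariants are the polynomials in $y$ and $z^2$. Since $G=-\omega(p)-\omega(q)-\omega(r)$ and $z=-pqr$, the polynomial $C$ is $W$-invariant.

The coefficient of $e_1e_2$ in \eqref{eq} is
\begin{equation}\label{two}
(p+q)^2G(p,q)\,(\alpha-1)+p^2q^2Q_2(p,q)=0 .
\end{equation}
So at a point where $(p+q)G\ne0$ at most one value of $\alpha$ gives a solution, namely
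\begin{equation}\label{alpha}
\alpha(p,q)=1-\frac{pq\,Q_2(p,q)}{(p+q)^3C(p,q)} .
\end{equation}
By continuity, $1+e_1+e_2+\alpha e_1e_2$ is a solution at every point where this rational function is regular.

\paragraph{The roots.}
Let $C_n$ be the polynomial $C$ for $\omega=p^n$. In general, the leading homogeneous part of $C$ is a multiple of $C_n$. The following facts about these Cauchy--Mirimanoff polynomials are known (see \cite{Beukers}). We include the short proof.

\begin{lemma}\label{roots}
Let $n=6m+2k+3$ with $k\in\{0,1,2\}$. Then
\begin{equation}\label{fact}
C_n=n\,y^k\prod_{j=1}^m(y^3+c_jz^2)
\end{equation}
with distinct $c_j>0$. Each sextic factor, at $(p,q)=(a,1)$, has six distinct zeros $a$, which form one $W$-orbit. One of them is $e^{2i\varphi}$ with $\pi/3<\varphi<\pi/2$. All zeros of $C_n(a,1)$ are non-real and have negative real part. Those on the unit circle have real part at most $-1/2$.
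\end{lemma}

\begin{proof}
By invariance and degree, $C_n$ is $y^k$ times a form of degree $m$ in $y^3$ and $z^2$. Also $C_n(1,0)=n$. At $(p,q)=(e^{i\varphi},e^{-i\varphi})$ we have
\[
zC_n=(2\cos\varphi)^n-2\cos n\varphi,\qquad y=v-1,\qquad z^2=v,\qquad v=4\cos^2\varphi .
\]
The $m+1$ points $\varphi=j\pi/n$ with $2m+k+1\le j\le3m+k+1$ lie in $[\pi/3,\pi/2)$, and the sign of $zC_n$ alternates along them. This gives $m$ zeros with distinct $v_j\in(0,1)$. Hence \eqref{fact} holds with $c_j=(1-v_j)^3/v_j$, and these numbers are distinct.

The orbit of $a=e^{2i\varphi}$ consists of $a^{\pm1}$, $-1-a^{\pm1}$ and $-1/(1+a^{\pm1})$. These are three non-real conjugate pairs. Their real parts lie in $(-1,-\frac12)$, in $(-\frac12,0)$ and at $-\frac12$, respectively. Only the first pair is on the unit circle, since $|1+a|<1$. The zeros of $y$ are $\zeta^{\pm1}$, where $\zeta=e^{2\pi i/3}$.
\end{proof}

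Looking at leading parts, we obtain two facts for every odd $\omega$:
\begin{equation}\label{cop}
C\text{ and }C^*\text{ are coprime, and no real linear form divides }C .
\end{equation}

\paragraph{The numerator.}
For a polynomial $P$ put
\[
\alpha_P=\Big(\frac{p-q}{p+q}\Big)^2\,\frac{P(p,-q)}{P(p,q)} .
\]
If $P$ divides $C$, this fraction is in lowest terms by \eqref{cop}.

\begin{lemma}\label{nec}
If \eqref{eq} has two-soliton solutions, then $\alpha=\alpha_P$ for a $W$-invariant divisor $P$ of $C$.
\end{lemma}

\begin{proof}
\emph{Step 1: the form of $\alpha$.} By \eqref{alpha} and \eqref{cop}, $\alpha(p,0)=1$, so $\alpha\not\equiv0$. We have
\[
\tau/e_2=1+(\alpha e_1)+e_2^{-1}+\alpha^{-1}(\alpha e_1)e_2^{-1}.
\]
This is a two-soliton function with wave numbers $p,-q$, so $\alpha^*=1/\alpha$. Let $D$ be the denominator of $\alpha$ in lowest terms. Then the numerator is a constant multiple of $D^*$, and $q=0$ shows that the constant is 1. Thus $\alpha=D^*/D$, and $D$ divides $(p+q)^3C$.

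For $p=q$ the function $1+e_1+e_2$ is a one-soliton solution. Hence $\alpha(p,p)=0$, and $p+q$ divides $D$. Since $\alpha$ is symmetric and $\alpha^*=1/\alpha$, it is also invariant under $(p,q)\mapsto(-q,-p)$. This map changes the sign of $p+q$ and fixes $p-q$. So the order of the pole along $p+q=0$ is even, and therefore equals 2.

We conclude that $\alpha=\alpha_P$ with $P\mid C$. Moreover $P$ is preserved, up to a constant factor, by $(p,q)\mapsto(q,p)$ and by $(p,q)\mapsto(-p,-q)$.

\emph{Step 2: the zero set of $P$.} Take a point $(p,q)$ on the curve $P=0$. By \eqref{cop}, the argument below excludes only finitely many points. We have $\alpha(p,-q)=0$, so $1+e_1+e_2$ is a solution with wave numbers $p,-q$. Dividing by $e_2$ gives the solution
\[
1+e_2^{-1}+e_1e_2^{-1}.
\]
Its wave numbers are $q$ and $p+q$. Its frequencies are $\omega(q)$ and $\omega(p)+\omega(q)$, and the latter equals $\omega(p+q)$ because $C(p,q)=0$. So this is again a two-soliton solution with phase factor zero.

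Now $C(q,r)=C(p,q)=0$, hence $C(q,p+q)=C^*(q,r)\neq0$ by \eqref{cop}. Thus \eqref{two} determines the phase factor at $(q,p+q)$, and $\alpha(q,p+q)=0$. This means $P(q,r)=0$. So the zero set of $P$ is invariant under the cyclic permutation of $(p,q,r)$, and by Step 1 under all of $W$.

\emph{Step 3: multiplicities.} We claim that irreducible factors of $C$ in one $W$-orbit have the same exponent in $P$. For simple factors of $C$ this is Step 2. The product of the repeated factors of $C$ has a leading part whose square divides $C_n$. By Lemma~\ref{roots}, this leading part divides $y$. So there are at most two repeated factors. If there is one, it is an orbit by itself. If there are two, their leading parts are $p-\zeta^{\pm1}q$. They are then exchanged by $p\leftrightarrow q$, and have the same exponent in $P$ by Step 1.

Thus each reflection in $W$ multiplies $P$ by $\pm1$. The sign $-1$ would make $P$ vanish on a real line through the origin, contrary to \eqref{cop}. Hence $P$ is invariant.
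\end{proof}

\paragraph{The equations.}
We now show that there is no further obstruction. Define differential polynomials $\mu_j$ of weight $j$ by
\[
\sum_{j\ge0}\mu_j\frac{s^j}{j!}=\exp\sum_{j\ge2}u_{j-2}\frac{s^j}{j!},
\]
so that $\mu_0=1$, $\mu_1=0$, $\mu_2=u$, $\mu_3=u_1$, $\mu_4=u_2+3u^2$. For a polynomial $f(X_1,\dots,X_d)$, let $\langle f\rangle$ be obtained by replacing each monomial $X_1^{j_1}\cdots X_d^{j_d}$ with $\mu_{j_1}\cdots\mu_{j_d}$. For translation-invariant $f$ this is a multilinear Hirota expression in the sense of \cite{GRH}, divided by $\tau^d$.

\begin{lemma}\label{suf}
Let $\omega$ be odd and let $P$ be a $W$-invariant divisor of $C$. There is a differential polynomial $J$ of weight $n+1$ such that $\partial_xJ$ has linear part $\omega(\partial_x)u$ and
\[
\partial_x\partial_t\log\tau+J[u]=0\qquad\text{for }\ \tau=1+e_1+e_2+\alpha_Pe_1e_2 .
\]
If $\omega=p^n$, then $J$ can be taken homogeneous.
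\end{lemma}

\begin{proof}
Order the four terms of $\tau$ cyclically, with indices modulo 4:
\[
(\tau_0,\tau_1,\tau_2,\tau_3)=(1,\ e_1,\ \alpha_Pe_1e_2,\ e_2).
\]
Their wave numbers $k_i$ are $0,p,p+q,q$. Their frequencies $\Omega_i$ are $0$, $\omega(p)$, $\omega(p)+\omega(q)$, $\omega(q)$. Put
\[
w=\partial_x\log\tau,\qquad a_i=\tau_i/\tau,\qquad \xi_i=k_i-w .
\]
Expanding $e^{-sw}\tau(x+s)/\tau(x)$ in $s$ gives $\mu_j=\sum_ia_i\xi_i^j$. Therefore
\begin{equation}\label{avg}
\langle f\rangle=\sum_{i_1,\dots,i_d}a_{i_1}\cdots a_{i_d}\,f(\xi_{i_1},\dots,\xi_{i_d}).
\end{equation}

\emph{Step 1: the bilinear part.} Let $J_0=\frac12\langle(X_1-X_2)\,\omega(X_1-X_2)\rangle$. The linear part of $\partial_xJ_0$ is $\omega(\partial_x)u$. Since $w_t=-\sum_{i<j}a_ia_j(k_i-k_j)(\Omega_i-\Omega_j)$, we get
\[
w_t+J_0=\sum_{i<j}a_ia_j(k_i-k_j)\big[\omega(k_i-k_j)-\Omega_i+\Omega_j\big].
\]
Adjacent pairs of indices contribute zero. The two opposite pairs give
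\[
w_t+J_0=pq\big[a_0a_2(p+q)^2C-a_1a_3(p-q)^2C^*\big].
\]
Because $a_0a_2=\alpha_Pa_1a_3$, we may define
\[
\Theta=a_0a_2\,p^2q^2(p+q)^2P=a_1a_3\,p^2q^2(p-q)^2P^* .
\]
Then
\begin{equation}\label{rem}
w_t+J_0=\Theta\,\psi,\qquad \psi=\frac{C/P-(C/P)^*}{pq}.
\end{equation}
The quotient $C/P$ is symmetric and even, so it is a polynomial in $p^2+q^2$ and $pq$. Hence $\psi$ is a polynomial in $p^2+q^2$ and $p^2q^2$. It remains to write $\Theta\psi$ as a differential polynomial in $u$ with coefficients independent of $p,q$.

\emph{Step 2: a trilinear identity.} Put
\[
V(X_1,X_2,X_3)=P(X_1-X_2,X_2-X_3)\prod_{i<j}(X_i-X_j)^2 .
\]
It is symmetric because $P$ is $W$-invariant. Its value at $(\xi_{j-1},\xi_j,\xi_{j+1})$ is $p^2q^2(p+q)^2P$ for odd $j$, and $p^2q^2(p-q)^2P^*$ for even $j$. In \eqref{avg} only triples of distinct indices contribute to $\langle Vf\rangle$. So for every symmetric $f$,
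\begin{equation}\label{tri}
\tfrac16\langle Vf\rangle=\Theta\sum_{j=0}^3a_j\,f(\xi_{j-1},\xi_j,\xi_{j+1}).
\end{equation}

Let $h=\xi_0+\xi_2=\xi_1+\xi_3$ and $g=\xi_0\xi_2+\xi_1\xi_3$. The elementary symmetric polynomials $\sigma_1,\sigma_2$ take the values $h+\xi_j$ and $g+\xi_j^2$ at $(\xi_{j-1},\xi_j,\xi_{j+1})$. Thus \eqref{tri} gives
\[
\tfrac16\langle V\sigma_1^\beta\sigma_2^\gamma\rangle
=\sum_{i,l}\binom\beta i\binom\gamma l\,\mu_{i+2l}\;\Theta h^{\beta-i}g^{\gamma-l}.
\]
The term $i=l=0$ is $\Theta h^\beta g^\gamma$. By induction on $\beta+\gamma$, every $\Theta h^\beta g^\gamma$ is a differential polynomial in $u$ with coefficients independent of $p,q$.

\emph{Step 3: eliminating $p$ and $q$.} We have $(p+q)^2=h^2-4\xi_0\xi_2$ and $(p-q)^2=h^2-4\xi_1\xi_3$. Hence
\[
p^2+q^2=h^2-2g,\qquad p^2q^2=g^2-4\xi_0\xi_1\xi_2\xi_3 .
\]
Each $\xi_j$ is a root of $X^4-2hX^3+(h^2+g)X^2-hgX+\xi_0\xi_1\xi_2\xi_3$. Summing over $j$ with the coefficients $a_j$ gives
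\[
p^2q^2=g^2+4\mu_4-8h\mu_3+4(h^2+g)\mu_2 .
\]
So $\psi$ is a polynomial in $h,g,\mu_2,\mu_3,\mu_4$. By Step 2, $\Theta\psi=R[u]$ for a differential polynomial $R$.

Setting $e_2=0$ shows that $R$ vanishes on all single solitons, so it has no constant or linear part. Take $J=J_0-R$. If $h$ and $g$ are given weights 1 and 2, the identities of Step 3 are homogeneous. So $R$ has weight at most $6+\deg P+\deg\psi\le n+1$, and it is homogeneous when $\omega$ is.
\end{proof}

Lemmas~\ref{nec} and \ref{suf} give the classification.

\begin{theorem}\label{t1}
An equation \eqref{eq} with dispersion law $\omega$ and two-soliton phase factor $\alpha$ exists if and only if $\omega$ is odd and
\[
\alpha=\Big(\frac{p-q}{p+q}\Big)^2\frac{P(p,-q)}{P(p,q)},
\]
where $P$ is a polynomial in $y$ and $z^2$ that divides $\big(\omega(p+q)-\omega(p)-\omega(q)\big)/z$. One such equation is $u_t+\partial_xJ=0$, with $J$ from Lemma~\ref{suf}.
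\end{theorem}

Any other equation with the same $\omega$ and $\alpha$ differs from this one by a polynomial that vanishes on all its two-soliton solutions. Lemma~\ref{roots} now gives the homogeneous case.

\begin{corollary}\label{c1}
Let $n=6m+2k+3$ with $k\in\{0,1,2\}$. The equations $E_2^n$ have exactly $(k+1)2^m$ two-soliton phase factors. They are the $\alpha_P$ with
\[
P=y^l\prod_{j\in\mathcal S}(y^3+c_jz^2),\qquad 0\le l\le k,\quad \mathcal S\subseteq\{1,\dots,m\}.
\]
\end{corollary}

All these $P$ are positive for real $(p,q)\ne0$. So the equations constructed above are real, and their two-soliton solutions are smooth for distinct positive $p,q$ and $\varepsilon_i>0$.

The Lax, SK, ``new'' and ``tail'' types of \cite{INP} are $P=1$, $y$, $y^2$ and $C_n$. Table~\ref{tab} compares the two lists. They agree for $n\le9$ and differ for every odd $n\ge11$.

\begin{table}[h]
\centering
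\begin{tabular}{l|cccccccccc}
$n$ & 3&5&7&9&11&13&15&17&19&21\\ \hline
listed in \cite{INP} & 1&2&3&2&3&4&2&3&4&2\\
all & 1&2&3&2&4&6&4&8&12&8
\end{tabular}
\caption{Number of two-soliton phase factors for $E_2^n$}\label{tab}
\end{table}

The factor $P=1$ occurs for all odd $n$, the factor $y$ for $n\equiv\pm1\pmod 6$, and the factor $y^2$ for $n\equiv1\pmod6$. This proves that the ``new'' series exists in all the orders proposed in \cite{INP}. Beukers \cite{Beukers} proved that the polynomials $C_n/y^k$ for different $n$ are coprime. Hence each of the remaining phase factors occurs in just one order.

The first missing case is $n=11$, where $C_{11}=11y(y^3+z^2)$ and
\[
P=y^3+z^2=p^6+3p^5q+7p^4q^2+9p^3q^3+7p^2q^4+3pq^5+q^6 .
\]
Here $\psi=22$. Using $p^{12}+q^{12}+r^{12}=2y^6+24y^3z^2+3z^4$ and \eqref{tri} with $f=1$, we obtain the equation
\[
u_t+\tfrac16\,\partial_x\big\langle\,2y^6+2y^3z^2-19z^4\,\big\rangle=0,
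\]
where $y$ and $z$ are evaluated at $(X_1-X_2,X_2-X_3)$. For $n=15$ we have $C_{15}=15y^6+50y^3z^2+3z^4$, and the two missing factors are $P=y^3+\frac1{15}(25\pm2\sqrt{145})z^2$.

\section{Solutions with three and more solitons}

Setting $\varepsilon_N=0$ shows that an equation with $N$-soliton solutions has $(N-1)$-soliton solutions. Write $\alpha_{ij}=\alpha(p_i,p_j)$. For generic wave numbers,
\begin{equation}\label{prod}
\alpha_I=\prod_{i<j,\ i,j\in I}\alpha_{ij}.
\end{equation}
Indeed, for proper subsets $I$ this follows by induction on $N$. The limit of $\tau/e_N$ as $e_N\to\infty$ is an $(N-1)$-soliton solution in the variables $\alpha_{iN}e_i$. Its top coefficient is $\alpha_{\{1,\dots,N\}}/\prod_{i<N}\alpha_{iN}$, which gives \eqref{prod} for the full set.

\begin{lemma}\label{three}
If \eqref{eq} has three-soliton solutions, then, up to a constant factor, $P=1$ or $P=y+c$ with $c\in\mathbb C$.
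\end{lemma}

\begin{proof}
Put $S=p_1+p_2+p_3$ and $G_3=\omega(S)-\sum\omega(p_i)$. The coefficient of $e_1e_2e_3$ in \eqref{eq} gives
\begin{multline*}
S^2G_3\,(\alpha_{12}\alpha_{13}\alpha_{23}-\alpha_{12}-\alpha_{13}-\alpha_{23}+2)\\
+\sum_{i<j}(p_i+p_j)^2(\alpha_{ij}-1)\,p_l^2\,Q_2(p_i+p_j,p_l)+p_1^2p_2^2p_3^2\,Q_3=0,
\end{multline*}
where $l$ is the third index. So there are polynomials $U_{ij},U_0$ with
\begin{equation}\label{3sc}
S^2G_3\,\alpha_{12}\alpha_{13}\alpha_{23}=U_{12}\alpha_{12}+U_{13}\alpha_{13}+U_{23}\alpha_{23}+U_0 .
\end{equation}
By \eqref{two}, $\deg Q_2\le n-2$. Hence the $U_{ij}$, and then $U_0$, have degree at most $n+2$. Replace $p_i$ by $\lambda p_i$, divide by $\lambda^{n+2}$ and let $\lambda\to\infty$. We get an identity of the form \eqref{3sc} with $\omega=p^n$ and with $P$ replaced by its leading part. We may therefore assume that $P$ is as in Corollary~\ref{c1}, and we must show that it is $1$ or $y$.

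Suppose that $P$ has a sextic factor. Let $a=e^{2i\varphi}$ be its zero from Lemma~\ref{roots}, so that $(1+a)^n=1+a^n$. Consider the point $(p_1,p_2,p_3)=(1,a,a^{-1})$. Near it, $\alpha_{12}$ and $\alpha_{13}$ have simple poles along $p_2=ap_1$ and $p_3=a^{-1}p_1$, with nonzero residues. We check that the other factors on the left of \eqref{3sc} are finite and nonzero there.

\begin{itemize}
\item Let $v=(1+a)^2/a\in(0,1)$. Then $S=v-1\neq0$. Also $v^n=2+a^n+a^{-n}$, so $G_3=1-v^n-(1-v)^n>0$.
\item The number $a^2$ is on the unit circle and has real part greater than $-1/2$. So it is neither $-1$ nor a zero of $C_n(\cdot,1)$, and $\alpha_{23}$ is regular.
\item Since $a^2\ne1$, the equality $\alpha_{23}=0$ would give $(1-a^2)^n=1-a^{2n}$. Dividing by $(1+a)^n=1+a^n$ gives $(1-a)^n=1-a^n$. Then $-a$ is a zero of $C_n(\cdot,1)$ with positive real part, which is impossible.
\end{itemize}
Multiply \eqref{3sc} by $(p_2-ap_1)(p_3-a^{-1}p_1)$ and approach the point. The left side has a nonzero limit and the right side tends to zero. This is a contradiction.

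It remains to exclude $P=y^2$. In this case $n\equiv1\pmod6$. Approach $(1,\zeta,\zeta^2)$ along a generic line. Each $\alpha_{ij}$ has a pole of order exactly 2. Both $S$ and $G_3$ have simple zeros, because $dG_3=-n\,dS$ at this point. So the left side of \eqref{3sc} has a pole of order 3, while the right side has a pole of order at most 2.
\end{proof}

\paragraph{The integrable equations.}
Both remaining factors come from known hierarchies. For each odd $j$, the KdV hierarchy contains a flow $\mathrm{Lax}_j=u_j+\dots$ of weight $j+2$. These flows are solved simultaneously by the $N$-soliton functions with $P=1$ \cite{MJD}. A linear combination of them gives, for each odd $\omega$, an equation $u_t+F^{1}_\omega=0$ of weight $n+2$ with $N$-soliton solutions for all $N$.

For $P=y+c$ we recall the reduction of the BKP hierarchy \cite{DJKM}. Its soliton functions have the form \eqref{tau}, \eqref{prod}, with $x=t_1$ and
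\[
e_i=\varepsilon_i\exp\sum_{j\text{ odd}}(\kappa_i^j+\lambda_i^j)t_j,\qquad
\alpha_{ij}=\frac{(\kappa_i-\kappa_j)(\kappa_i-\lambda_j)(\lambda_i-\kappa_j)(\lambda_i-\lambda_j)}
{(\kappa_i+\kappa_j)(\kappa_i+\lambda_j)(\lambda_i+\kappa_j)(\lambda_i+\lambda_j)} .
\]
The wave function
\[
\Psi=\tau^{-1}\,\tau\big(t_1-\tfrac2\kappa,\ t_3-\tfrac2{3\kappa^3},\ \dots\big)\exp\sum t_j\kappa^j
\]
satisfies $L\Psi=\kappa\Psi$ and $\partial_{t_j}\Psi=(L^j)_+\Psi$. Here $L=\partial_x+\sum_{i\ge1}v_i\partial_x^{-i}$ and $(L^3)_+=\partial_x^3+6u\partial_x$.

Choose $\kappa_i+\lambda_i=p_i$ and $\kappa_i\lambda_i=(3p_i^2+c)/9$. The denominator of $\alpha_{ij}$ becomes $\frac19(p+q)^2(y+c)$ at $(p,q)=(p_i,p_j)$, so the phase factor is $\alpha_{y+c}$. Also $\kappa_i^3+\lambda_i^3=-cp_i/3$, so $(\partial_{t_3}+\frac c3\partial_x)\tau=0$. It follows that
\[
L^3+\tfrac c3L=\mathcal L:=\partial_x^3+(6u+\tfrac c3)\partial_x .
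\]
This relation determines the $v_i$ recursively as differential polynomials in $u$. Hence $\partial_{t_j}\mathcal L=[(L^j)_+,\mathcal L]$ gives a polynomial evolution equation of weight at most $j+2$. These equations form the SK hierarchy on a constant background.

The dispersion law of the $j$-th flow is $\omega_j(p_i)=\kappa_i^j+\lambda_i^j$. Its coefficient of $p^j$ is $2\cdot3^{-j/2}\cos(j\pi/6)$, which is nonzero when $3\nmid j$. For such $j\ge5$, Theorem~\ref{t1} shows that $y+c$ divides the polynomial $C$ of $\omega_j$. Conversely, if $y+c$ divides the polynomial $C$ of some odd $\omega$, then $y\mid C_n$, so $3\nmid n$. Subtracting a multiple of $\omega_n$ and repeating, we write $\omega$ as a combination of the $\omega_j$. The same combination of flows is an equation $u_t+F^{y+c}_\omega=0$ of weight $n+2$ with $N$-soliton solutions for all $N$.

Together with Lemma~\ref{three} and \eqref{prod}, this proves the following theorem.

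\begin{theorem}\label{t2}
Equation \eqref{eq} has three-soliton solutions if and only if $\omega$ is odd and $F=F^P_\omega+R$, where $P=1$ or $P=y+c$ divides $C$, and $R$ vanishes on all three-soliton solutions of $u_t+F_\omega^P=0$. In particular, an equation $E_2^n$ with three-soliton solutions has the Lax or the SK phase factor.
\end{theorem}

\paragraph{The remainder.}
The polynomial $R$ cannot have small weight.

\begin{lemma}\label{weight}
Fix a phase factor. A nonzero differential polynomial $R$ that vanishes on all its $N$-soliton functions has weight at least $(N+1)(N+2)$.
\end{lemma}

\begin{proof}
Let $R_d$ be the part of $R$ of lowest degree. The terms of lowest degree in the $e_i$ show that $R_d$ vanishes on all sequences $u_j=\sum_{i\le N}b_ip_i^j$. Let $M\ge N$ be the largest number for which it vanishes on all such sums with $M$ terms. This number is finite, because sums with $M$ terms give arbitrary $u_0,\dots,u_{M-1}$.

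Substituting a sum with $M+1$ terms gives a nonzero polynomial $\Phi(b,p)$. It vanishes when $b_i=0$ and when $p_i=p_j$. On $p_i=p_j$ we therefore have $\partial_{p_i}\Phi+\partial_{p_j}\Phi=0$. The chain rule gives $b_j\partial_{p_i}\Phi=b_i\partial_{p_j}\Phi$ there, so both derivatives vanish. Thus $\Phi$ is divisible by $\prod b_i\prod_{i<j}(p_i-p_j)^2$. With weight 2 for $b_i$ and weight 1 for $p_i$, this product has weight $(M+1)(M+2)$.
\end{proof}

The bound is attained for $P=1$. For a KdV $N$-soliton, the equation $\Psi_{xx}+2u\Psi=\kappa^2\Psi$ has a solution $e^{\kappa x}\Pi(\kappa,x)$, where $\Pi$ is a monic polynomial of degree $N$ in $\kappa$ \cite{MJD}. Write $\Pi_x/\Pi=\sum_{j\ge1}\chi_j\kappa^{-j}$. The Riccati equation gives
\[
\chi_1=-u,\qquad 2\chi_{j+1}=-\partial_x\chi_j-\sum_{i=1}^{j-1}\chi_i\chi_{j-i},
\]
so $\chi_j$ is a universal differential polynomial of weight $j+1$. Put
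\[
H_N=\det(\chi_{i+j+1})_{i,j=0}^N .
\]
It is homogeneous of weight $(N+1)(N+2)$. On an $N$-soliton the $\chi_j$ obey the linear recurrence of order $N$ defined by $\Pi$, so $H_N=0$. This is Kronecker's rationality criterion.

The part of $H_N$ of lowest degree is a nonzero multiple of $\det(u_{i+j})_{i,j=0}^N$. On a sum of $N+1$ exponentials this determinant equals $\prod b_i\prod_{i<j}(p_i-p_j)^2$. So no derivative $\partial_x^jH_N$, $j\ge0$, vanishes on all $(N+1)$-solitons.

For $N\ge2$, adding $\partial_x^jH_N$ to $F$ changes neither $\omega$ nor $Q_2$, so it does not change the phase factor. By \eqref{prod}, the equation
\begin{equation}\label{ex}
u_t+\mathrm{Lax}_n+\partial_x^jH_N=0
\end{equation}
therefore has $N$-soliton solutions but no $(N+1)$-soliton solutions.

\begin{theorem}\label{t3}
Let $N\ge3$. If \eqref{eq} has $N$-soliton solutions and $F$ has weight less than $(N+1)(N+2)$, then $F=F^1_\omega$ or $F=F^{y+c}_\omega$. The bound on the weight cannot be raised.

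For odd $n\ge7$, the least number of solitons that forces an equation $E_2^n$ to be the Lax or the SK equation is
\[
\min\{N\ge3:\ (N+1)(N+2)>n+2\}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{t2} and \eqref{prod}, $F-F^P_\omega$ vanishes on all $N$-soliton functions. Since $F$ contains $u_n$, the weight $n+2$ of $F_\omega^P$ does not exceed that of $F$. Lemma~\ref{weight} gives $F=F_\omega^P$. Equation \eqref{ex} with $n=3$ and $j=0$ shows that the bound is sharp.

For the last statement, two solitons are not enough when $n\ge7$, by Corollary~\ref{c1}. If $N\ge3$ and $j=n+2-(N+1)(N+2)\ge0$, then \eqref{ex} is an equation $E_2^n$ with $N$ but not $N+1$ solitons.
\end{proof}

Thus three solitons characterize the Lax and SK equations for $n\le17$, whereas
\[
u_t+\mathrm{Lax}_{19}+\partial_xH_3=0
\]
has three solitons but not four. In the same way, Lemma~\ref{weight} with $N=2$ shows that the phase factor determines the equation $E_2^n$ for $n\le9$. This uniqueness, stated in \cite{INP} for all orders, fails for every odd $n\ge11$, as $\mathrm{Lax}_n+\partial_x^{n-10}H_2$ shows.

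\section{Modified equations $E_1^n$}

For singular order 1 the substitution is $w=\partial_x\log\tau$, and the solitons are kinks. Consider equations $w_t+J[w_x]=0$, in which $w$ enters only through its derivatives. Differentiating in $x$ gives an equation \eqref{eq}, so Lemmas~\ref{nec} and \ref{three} apply. Conversely, Lemma~\ref{suf} constructs exactly an equation of this form. So Theorem~\ref{t1} and Corollary~\ref{c1} also classify the two-kink phase factors. For example, $n=5$ and $P=1$ give $\psi=10$ and $\Theta=uu_2-u_1^2+2u^3$, and we recover the potential Lax equation
\[
w_t+w_{5x}+20w_xw_{xxx}+10w_{xx}^2+40w_x^3=0 .
\]

The restriction to derivatives of $w$ is needed. The Burgers-type equation $w_t+\partial_x(w_{xx}+3ww_x+w^3)=0$ follows from $\tau_t+\tau_{xxx}=0$. It has the phase factor $\alpha=0$, which is not of the form $\alpha_P$.

\section{Conclusion}

The two-soliton phase factors of polynomial evolution equations correspond exactly to the $W$-invariant divisors of $C$. A third soliton leaves only the KdV and SK factors. The equation itself is then fixed by $N$ solitons as long as its weight is below $(N+1)(N+2)$.

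The denominators $(p+q)^2C_n$, the symmetry between zeros and poles of $\alpha$, and the four types in Table~\ref{tab} were found in \cite{INP}. Orders 5 and 7 had been treated by undetermined coefficients by Zarmi \cite{Zarmi}, who also used polynomials that vanish on one soliton. The seventh-order equation with $P=y^2$ is discussed in \cite{HK}. The method of symbols and the role of $C_n$ are familiar from the symmetry classification of Sanders and Wang \cite{SW}. The three-term solutions in Lemma~\ref{nec} are the resonant solitons of Miles \cite{Miles}.

For bilinear equations, the three-soliton test goes back to Hirota and was applied systematically by Hietarinta \cite{Hietarinta}. Recently Shi \cite{Shi1} classified, among others, the equations $D_x(D_t+\omega(D_x))\tau\cdot\tau=0$ that pass it. This is the case $P=C$ of Lemma~\ref{three}. Shi also proved that three solitons imply $N$ solitons for several classes of bilinear symbols \cite{Shi2}. Bilinear equations with three but not four solitons were found by G\"urses and Pekcan \cite{GP}; see also \cite{Shi1}. These works start from a given bilinear equation, whereas Theorems~\ref{t1}--\ref{t3} assume only the shape \eqref{tau} of the solutions.

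Solitons whose $\tau$-functions contain higher powers of the $e_i$, such as those of the Kaup--Kupershmidt equation, lie outside \eqref{tau} and are not classified here.

\end{document}
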